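# The full Ruelle spectrum of weakly perturbed cat maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Ruelle resonance of the perturbed cat map is determined to leading order in the perturbation strength $k$. The resonances are labelled by the points of $\mathbb Z^2$. Each is asymptotic to an explicit nonzero constant times a power of $k$, and the power is read off from a polygon. This is proved for sinusoidal kicks and every trace $t\ge3$, and for two-harmonic kicks and even trace. For the map studied by Blum and Agam, the leading nontrivial resonances are a pair $\pm ik/2$, which precedes their quartet $z^4=\gamma$. The quartet is shown to lead when the trace is large compared with the degree of the kick. The area of the polygon gives the constant in a Weyl law for the small resonances.

---

The Ruelle resonances of a chaotic map are the decay factors of its correlation functions. They are also expected to control the system-specific part of the level statistics of the quantized map [1]. Blum and Agam [2] asked whether the resonances of different maps follow common patterns. A variational calculation led them to propose that, after $z_0=1$, the leading resonances of the perturbed cat map and of the standard map lie near the four roots of $z^4=\gamma$. That calculation has no error control, and their numerical values for the cat map include a pair lying outside the quartet.

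Perturbative arguments for the leading modes of the standard map appear in Ref. [3]. Thiffeault and Childress [4] obtained the decay factor $k/2$ of Arnold's map with a sinusoidal kick by keeping a single Fourier mode. On the rigorous side, Faure and Roy [5] showed that analytic perturbations of cat maps have trace class propagators in a weighted Fourier basis. Adam [6] proved that a generic perturbation has a nontrivial resonance. Jézéquel [7] bounded the number of resonances larger than $r$ by $O(\log^2r)$ and showed that the exponent 2 is attained on a dense set of maps. Complete spectra are known for maps built from Blaschke products [8], where the propagator is triangular. A trigonometric kick has no such structure, and to our knowledge no description of its spectrum has been proved.

In this paper we find that whole spectrum for small $k$. We expand the spectral determinant over closed paths of Fourier modes, so that finding its dominant terms becomes an assignment problem. For finite matrices, this use of assignments and Schur complements is due to Akian, Bapat and Gaubert [9], and it resembles the comparison of Newton and Hodge polygons in $p$-adic theory [10]. The new steps are an exact solution of the infinite assignment problem at every scale and a proof that the dominant terms never cancel.

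We start from the example of Ref. [2],
$$x_{n+1}=2x_n+y_n,\qquad y_{n+1}=3x_n+2y_n+\tfrac{k}{2\pi}\left(\cos2\pi x_{n+1}-\cos4\pi x_{n+1}\right)\pmod 1 .$$
In the coordinates $(\theta,\theta')=2\pi(x_n,x_{n+1})$ it is the case $t=4$, $F=\cos\theta-\cos2\theta$ of
$$T(\theta,\theta')=\bigl(\theta',\;t\theta'-\theta+kF(\theta')\bigr)\pmod{2\pi}.\tag{1}$$
Throughout, $t\ge3$ is an integer and $F=\sum_{|j|\le d}F_je^{ij\theta}$ is a real trigonometric polynomial of degree $d$. The map is Anosov when $|k|\max|F'|<t-2$, because the cone $|\delta\theta'|\ge|\delta\theta|$ is then mapped strictly into itself and expanded. We call this range of $k$ the Anosov interval.

For a smooth Anosov map the function
$$D(w)=\exp\Bigl(-\sum_{n\ge1}\frac{w^n}{n}\sum_{T^nX=X}\frac1{|\det(1-DT^n(X))|}\Bigr)\tag{2}$$
is entire, and its zeros are the inverses of the Ruelle resonances, with multiplicity [11]. To compute it, define a matrix on $\mathbb Z^2$ whose only nonzero entries are the steps $(a,b)\to(b,c)$:
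$$M_{(a,b),(b,c)}=g_b(l),\qquad l=tb-a-c,\qquad g_b(l)=\int_0^{2\pi}e^{i(l\theta+kbF(\theta))}\frac{d\theta}{2\pi}.\tag{3}$$

The inner sum in (2) equals $\operatorname{tr}M^n$. Indeed, the periodic points are the zeros of the map $\Phi_j=t\theta_j-\theta_{j-1}-\theta_{j+1}+kF(\theta_j)$ of the $n$-torus, with indices modulo $n$. Its Jacobian is diagonally dominant, so $\Phi$ is a covering, and Hill's formula [12] gives $|\det D\Phi|=|\det(1-DT^n)|$. The inner sum is therefore the value at $0$ of the smooth density obtained by pushing Lebesgue measure forward by $\Phi$. Summing the Fourier series of that density gives
$$\sum_{m\in\mathbb Z^n}\prod_jg_{m_j}(tm_j-m_{j-1}-m_{j+1})=\operatorname{tr}M^n .$$

The following identity underlies all our estimates. For an odd function $\sigma$ with values in $[-1,1]$, put
$$E_\sigma(a,b)=\sigma(b)\left(\tfrac{tb}2-a\right)+\sigma(a)\left(\tfrac{ta}2-b\right),\tag{4}$$
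and let $\varphi(a,b)$ be half the first term minus half the second. For a step from $s=(a,b)$ to $s'=(b,c)$,
$$|l|\ \ge\ \sigma(b)\,l=\tfrac12E_\sigma(s)+\tfrac12E_\sigma(s')+\varphi(s)-\varphi(s').\tag{5}$$
The $\varphi$ terms cancel along a closed path.

We first use (5) to establish convergence, in the manner of Ref. [5]. Fix a compact part of the Anosov interval with $0$ in its interior, and choose $\mu<t-2$ larger than $|k|\max|F'|$ there. Shift the contour in (3) by a small amount $\pm i\rho$. This gives $|g_b(l)|\le e^{-\rho(|l|-\mu|b|)}$ for $k$ in a connected complex neighbourhood $U$ of that part.

Take $\sigma=\operatorname{sgn}$ and write $|s|=|a|+|b|$. Then $E_\sigma(s)\ge(t/2-1)|s|$, and (5) yields
$$|l|-\mu|b|\ge\tfrac14(t-2-\mu)(|s|+|s'|)+\psi(s)-\psi(s'),\qquad \psi=\varphi-\tfrac\mu4(|b|-|a|).$$
After conjugation by a diagonal matrix, the entries of $M$ are thus at most $e^{-\delta(|s|+|s'|)}$ with $\delta>0$. Hence $D$ is a Fredholm determinant, holomorphic in $(w,k)\in\mathbb C\times U$:
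$$D(w)=\sum_S(-w)^{|S|}\det M_S,\qquad |D(w)|\le\prod_s\bigl(1+C|w|e^{-\delta|s|}\bigr)\le e^{C(1+\log_+|w|)^3}.\tag{6}$$
Here $S$ runs over the finite subsets of $\mathbb Z^2$, $M_S$ is the principal submatrix, and the bound follows from Hadamard's inequality.

Expanding the exponential in (3) gives, for integers $p\ge0$,
$$g_b(l)=O(k^{|l|/d}),\qquad g_b(dp)=\frac{(\xi_bk)^p}{p!}+O(k^{p+1}),\qquad \xi_b=ibF_{-d}.\tag{7}$$
Also $g_{-b}(-l)=\overline{g_b(l)}$ for real $k$, and $g_0(l)=\delta_{l,0}$. In particular the origin is decoupled from all other points and contributes the factor $1-w$.

We now introduce the polygon. Define $\lambda(a,b)$ for $a\ge|b|$ by
$$\lambda=\begin{cases}\max\left\{\frac{t-2}2(a+b),\ \min\left[\frac{t+2}2(a-b),\ \frac t4(2a-tb)\right]\right\},&t\ge4,\\[4pt] \max\left\{\frac12(a+b),\ \min\left[\frac53(a-b),\ \frac34(2a-3b),\ \frac53(a-2b)\right]\right\},&t=3,\end{cases}\tag{8}$$
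and extend it by $\lambda(a,b)=\lambda(b,a)=\lambda(-a,-b)$. Let $\Omega=\{\lambda\le1\}$. List the values of $\lambda$ on $\mathbb Z^2$, with repetitions, as $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$, and call them *levels*.

**Theorem 1.** *Let $d=1$, or let $d=2$ and $t$ be even. The resonances of (1) can be numbered so that, for every $j$,*
$$z_j=\zeta_j\,k^{\lambda_j/d}\,(1+o(1))\quad\text{as }k\to0^+,\qquad\zeta_j\ne0 .$$
*The $\zeta_j$ with $\lambda_j=\alpha>0$ are the eigenvalues of the matrix $W_\alpha$ given in (14), which involves only the top harmonic of $F$. There are no other resonances: if $\alpha>0$ is not a level and $k$ is small, exactly $\#\{j:\lambda_j<\alpha\}$ resonances satisfy $|z|\ge k^{\alpha/d}$.*

The proof uses two properties of $\Omega$. For $t\ge4$ put $\beta=8/[t(t^2-4)]$. In the wedge $a\ge|b|$ the boundary of $\Omega$ joins the points
$$\tfrac1{t+2}(1,-1),\quad\left(\tfrac2t-\tfrac{t\beta}2,-\beta\right),\quad\left(\tfrac2t+\tfrac{t\beta}2,\beta\right),\quad\tfrac1{t-2}(1,1).$$
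For $t=3$ put $\beta=7/15$. In the coordinates $(A,B)=15(a,b)$ the corresponding points are $(\frac92,-\frac92)$, $(7,-2)$, $(13,2)$, $(23,7)$, $(15,15)$.

The first property concerns horizontal sections. No side is horizontal, each nonempty section is an interval $[a_-(b),a_+(b)]$, and
$$a_-+a_+=tb\quad(|b|\le\beta),\qquad a_-+a_+\le tb\quad(b\ge\beta).\tag{9}$$
For $t\ge4$ and $|b|\le\beta$ the ends are $tb/2\pm2/t$. For $t=3$ they are $3B/2\pm10$ when $|B|\le2$, and $B-9$ and $2B+9$ when $2\le B\le7$. For $b\ge\beta$ the right end has slope $-1$ and the left end has slope at most $1$, so their sum does not increase. This proves (9).

The second property is that $\partial\Omega$ is a level curve of (4) for a suitable $\sigma$. Let $\sigma$ be odd, with $\sigma(b)=1$ for $b\ge\beta$. On $[0,\beta]$ set $\sigma=b/\beta$ if $t\ge4$. If $t=3$, set $\sigma=B/8$ for $0\le B\le2$ and $\sigma=(4B-3)/(B+18)$ for $2\le B\le7$. This function is continuous and strictly increasing on $[-\beta,\beta]$. We claim that
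$$E_\sigma<1\ \text{inside }\Omega,\qquad E_\sigma=1\ \text{on }\partial\Omega,\qquad E_\sigma>1\ \text{outside }\Omega.\tag{10}$$

By symmetry it suffices to consider the wedge. When $a\ge\beta$,
$$E_\sigma=\left(\tfrac t2-\sigma(b)\right)a+\left(\tfrac t2\sigma(b)-1\right)b ,$$
and substitution gives $E_\sigma=1$ on every side lying in that region. The one remaining side occurs for $t=3$ and is $A+|B|=9$ with $2\le|B|\le A\le7$. On it, $15E_\sigma=\frac12(4|B|-3)+\frac12(4A-3)=15$.

The strict inequalities in (10) follow from three observations.

- For $b\le0$, $E_\sigma$ increases strictly along rays from the origin.
- For $b\ge0$ and $a\ge\beta$, it increases strictly with $a$, and it exceeds $1$ if $b>1/(t-2)$.
- The triangle $0\le b\le a\le\beta$ lies inside $\Omega$, and there $E_\sigma\le(tb/2-a)_++ta/2-b\le\max(t/2,t-2)\,\beta<1$.

We can now extract the dominant terms of (6). Fix $\alpha>0$ and let
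$$S^-=\{s\in\mathbb Z^2:\lambda(s)<\alpha\},\qquad S^+=\{s\in\mathbb Z^2:\lambda(s)\le\alpha\}.$$
Use the function $\sigma(b/\alpha)$ in (4), and call the result $E$. By (10), $E<\alpha$ on $S^-$, $E=\alpha$ on $S^+\setminus S^-$, and $E>\alpha$ elsewhere.

By (7), each entry of $M$ has the form $k^{\sigma(b/\alpha)l/d}(M^0+o(1))$, where the entry $M^0$ is as follows.

- If $|b|<\alpha\beta$, it is $\delta_{l,0}$.
- If $b\ge\alpha\beta$, it is $\xi_b^p/p!$ when $l=dp$ with $p\ge0$, and zero otherwise.
- If $b\le-\alpha\beta$, it is the complex conjugate of the entry for $(-a,-b,-c)$.

Each term of $\det M_S$ is a product over disjoint cycles covering $S$. Therefore (5) gives
$$\det M_S=k^{\sum_SE/d}\,\bigl(\det M^0_S+o(1)\bigr).$$

Put $Y=\sum_{S^-}(\alpha-E)$. Then $Y+\sum_S(E-\alpha)\ge0$, with equality exactly when $S^-\subset S\subset S^+$. So every monomial $w^Nk^q$ in the Taylor series of $D$ satisfies $dq-\alpha N+Y\ge0$. That series converges absolutely for all $w$ and small $|k|$. Dominated convergence now gives, locally uniformly in $\zeta\ne0$ and for complex $k\to0$,
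$$k^{Y/d}\,D\bigl(k^{-\alpha/d}/\zeta\bigr)\longrightarrow\sum_{S^-\subset S\subset S^+}(-\zeta)^{-|S|}\det M^0_S .\tag{11}$$

It remains to show that the two extreme terms do not vanish. Let $S=S^\pm$. This set is invariant under the swap $P:(a,b)\mapsto(b,a)$. Hence $M^0_S=HP$, where $H_{(a,b),(c,b)}=M^0_{(a,b),(b,c)}$ has one block for each horizontal row of $S$. If $|b|<\alpha\beta$, the row is symmetric about $tb/2$ by (9), and its block is a permutation matrix.

If $b\ge\alpha\beta$, the block splits according to the class of $a$ modulo $d$. This is where we use that $d=1$, or $d=2$ and $t$ is even. A class is a progression $a_1<\dots<a_n$ with step $d$. Let $a_\pm$ now denote the ends of the section of $\alpha\Omega$. Then $a_1\le a_-+d$ and $a_n\le a_+$, and at least one of these inequalities is strict. By (9), the integer $L=(tb-a_1-a_n)/d$ exceeds $-1$, so $L\ge0$. With the convention $1/m!=0$ for $m<0$, the determinant of the class is
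$$\det\left[\frac{\xi_b^{\,L+n+1-i-j}}{(L+n+1-i-j)!}\right]_{i,j=1}^n=(-1)^{n(n-1)/2}\,\xi_b^{\,nL}\prod_{j=0}^{n-1}\frac{j!}{(L+j)!}\ne0 .\tag{12}$$
To obtain (12), reverse the order of the rows and multiply the $i$th row by $(L+i-1)!$. The $j$th column becomes a monic polynomial of degree $j-1$ in $i$, which leaves a Vandermonde determinant. The rows $b\le-\alpha\beta$ give the complex conjugates.

Thus $M^0_{S^-}$ and $M^0_{S^+}$ are both invertible. Let $W_\alpha$ be the Schur complement of the first in the second. It is an invertible matrix indexed by the lattice points with $\lambda=\alpha$, and the right side of (11) equals
$$(-\zeta)^{-|S^-|}\,\det M^0_{S^-}\;\det(1-W_\alpha/\zeta).\tag{13}$$
If $\alpha$ is not a level, the last factor is absent, and the argument principle on $|\zeta|=1$ counts $|S^-|$ resonances larger than $k^{\alpha/d}$. If $\alpha$ is a level, Hurwitz's theorem gives $|S^+|-|S^-|$ resonances for which $z/k^{\alpha/d}$ tends to the eigenvalues of $W_\alpha$. This proves Theorem 1.

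The entries of $W_\alpha$ are explicit. The lattice points with $\lambda=\alpha$ are ends of rows; a row consisting of one point of $\alpha\Omega$ is counted as a right end. For $|b|<\alpha\beta$, the step $(a,b)\to(b,c)$ has weight $\delta_{a+c,tb}$. For $b\ge\alpha\beta$ its weight is zero unless $a\equiv c\pmod d$. In that case let $p=(tb-a-c)/d$, and let $n$ be the number of points of $S^-$ in the same row and class. A Schur complement entry is a bordered minor divided by the inner minor, and both have the form (12). The result is
$$(W_\alpha)_{(a,b),(b,c)}=\xi_b^{\,p}\,n!\times\begin{cases}(-1)^n/(p+n)!&a=c\text{ is the right end},\\ 1/(p+n)!&a\ne c,\\ (-1)^n\,(p-n-1)!/[p!\,(p-1)!]&a=c\text{ is the left end}.\end{cases}\tag{14}$$
Negative rows again give the complex conjugates.

We return to the map of Blum and Agam. Here $t=4$, $d=2$, $\xi_b=-ib/2$, and
$$\lambda=\max\{|a+b|,\ 3|a-b|-|a+b|\}.$$
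The positive levels are the integers $\alpha\ge2$. Counting lattice points on the sides shows that the number of resonances of order $k^{\alpha/2}$ is
$$4\left\lfloor\tfrac{\alpha+1}3\right\rfloor\ \ (\alpha\text{ odd}),\qquad 2\left\lfloor\tfrac{4\alpha+1}3\right\rfloor\ \ (\alpha\text{ even}),$$
that is, $6,4,10,8,16,8,22,\dots$. Table I gives the first twenty.

| Order | Points, up to sign | Equation for $\zeta$ |
|---|---|---|
| $k$ | $(1,1)$ | $\zeta^2=-1/4$ |
| $k$ | $(1,0),(0,1)$ | $\zeta^4=1/64$ |
| $k^{3/2}$ | $(1,2),(2,1)$ | $\zeta^4=-1/36$ |
| $k^2$ | $(1,3),(3,1)$ | $(\zeta^2+81/640)^2=0$ |
| $k^2$ | $(2,2),(2,0),(0,2)$ | $144\zeta^3+72\zeta^2=\pm(6\zeta-1)$ |

*Table I. Leading coefficients of the first twenty nontrivial resonances, from (14). The second line is the quartet of Ref. [2].*

Quartets recur at every odd level. Since $3|a-b|-|a+b|$ is even, the points of an odd level are $\pm(a,b)$ with $a+b=\alpha$ and $a/5<b<5a$. Each is alone in its row, so $W_\alpha$ only exchanges $(a,b)$ and $(b,a)$. By (14), every pair $a<b<5a$ with $a+b$ odd gives four resonances with
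$$z^4\sim-\,[u(a,b)\,u(b,a)]^2\,k^{2(a+b)},\qquad u(a,b)=\frac{(b/2)^{2b-a}\,n!}{(2b-a+n)!},\quad n=\left\lfloor\frac{5a-b}8\right\rfloor .$$

To compare with the numerical values of Ref. [2], we carry the level $\alpha=2$ one order further. Now $\sigma(b/2)=\operatorname{sgn}b$ on the integers. Apart from the origin, $E=2$ on the six points of this level, $E=3$ on $\pm(1,2)$ and $\pm(2,1)$, and $E\ge4$ elsewhere.

Define the *excess* of a cycle as its order in $k$ minus its length. By (5), it is the sum of $(E-2)/2$ over its points plus a nonnegative amount for each step, and that amount is at least $1/2$ when $l$ is odd. Write a cycle as the sequence of its entries. A cycle of excess at most $1$ is then, up to sign, one of the following:

- the constant cycle $1$;
- the constant cycle $2$, or the two-cycle $1,2$, both of excess $1$;
- a positive and a negative block separated by zeros, each block being $\pm(1)$, $\pm(1,1)$ or $\pm(1,2,1)$.

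The cycles of the second kind multiply $D$ by $1+O(k)$, so they do not move its zeros at this order. Put $G_l=g_1(l)$. Summing over the other cycles gives, with an error $O(k^8)$ for $z$ of order $k$,
$$z^4(z-G_2)(z-\bar G_2)=R(z)\bar R(z),\qquad R(z)=(z-G_2)\Bigl(G_4+\frac{G_2^2\,g_2(6)}{z^2}\Bigr)+G_3^2 ,$$
where $\bar R$ has the conjugate coefficients. From (3), to the orders needed,
$$G_2=-\tfrac{ik}2-\tfrac{k^2}8,\qquad G_3=\tfrac{k^2}4,\qquad G_4=-\tfrac{k^2}8+\tfrac{ik^3}{16},\qquad g_2(6)=\tfrac{ik^3}6 .$$
With $z=k\zeta$ the equation becomes
$$\left(\zeta^4-\tfrac1{64}\right)\left[\left(\zeta+\tfrac k8\right)^2+\tfrac14\right]+\tfrac{k\zeta}{64}=O(k^2).$$
Its roots at $k=0$ are simple. The six leading nontrivial resonances are therefore, up to $O(k^3)$,
$$\pm\frac{ik}2-\frac{7k^2}{24},\qquad\pm\frac k{\sqrt8}-\frac{k^2}{12},\qquad\pm\frac{ik}{\sqrt8}+\frac{k^2}4 .\tag{15}$$

The variational result of Ref. [2] thus gives the quartet correctly at first order. It misses a pair that is larger by a factor $\sqrt2$, and its second-order term, $-k^2/8$ for all four roots, has to be replaced by those in (15). Table II shows the comparison.

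| $k$ | Source | Leading pair | Real pair | Third pair |
|---|---|---|---|---|
| 0.1 | numerical [2] | $-0.003\pm0.050i$ | $0.035,\ -0.037$ | $0.002\pm0.034i$ |
| 0.1 | Eq. (15) | $-0.003\pm0.050i$ | $0.035,\ -0.036$ | $0.0025\pm0.035i$ |
| 0.2 | numerical [2] | $-0.009\pm0.098i$ | $0.070,\ -0.080$ | $0.011\pm0.064i$ |
| 0.2 | Eq. (15) | $-0.012\pm0.100i$ | $0.067,\ -0.074$ | $0.010\pm0.071i$ |

*Table II. Equation (15) and the numerical values published in Ref. [2].*

How general is the quartet? The next result holds for kicks of any degree.

**Theorem 2.** *Suppose that $g_1(t)$ vanishes to order $v$ at $k=0$, with $3vd<4(t-1)$, and put $\gamma=|g_1(t)|^2$. As $k\to0$, the four leading nontrivial resonances are asymptotic to the four roots of $z^4=\gamma$, and all others are $o(\gamma^{1/4})$. The hypothesis holds for generic $F$ when $t\ge3d+2$, and for every sinusoidal kick when $t\ge5$.*

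For the proof, note that $vd\ge t$, so $t>4$. In a cycle other than the origin, zeros are isolated and their two neighbours are opposite. Cut the cycle at its zeros. A block $m_1,\dots,m_r$ of nonzero entries, together with the following zero, takes $r+1$ steps and has
$$\sum|l|\ge(t-2)\sum|m_j|+|m_1|+|m_r| .$$
Unless the block is a single $\pm1$, this is at least $\frac23(t-1)(r+1)$. A cycle without zeros has $\sum|l|\ge t-2\ge\frac23(t-1)$ per step. By (7) and the hypothesis, all of these have order greater than $v/2$ per step.

A single $\pm1$ has order exactly $v/2$ per step. The only cycle made of such blocks is $1,0,-1,0$, and its weight is $\gamma$. As in (11), it follows that $D(w)/(1-w)\to1-\zeta^{-4}$ for $w=\gamma^{-1/4}/\zeta$, uniformly on $|\zeta|\ge\varepsilon$. Hurwitz's theorem gives the first claim.

Finally, $v=\lceil t/d\rceil$ whenever the coefficient of $e^{-it\theta}$ in $F^{\lceil t/d\rceil}$ is nonzero. This is so for generic $F$, and always when $d=1$. Then $vd\le t+d-1$, which gives the stated range and completes the proof.

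The inequality in Theorem 2 must be strict. The map of Ref. [2] is exactly the case of equality, $3vd=4(t-1)=12$.

Theorem 1 follows each resonance as $k\to0$. The same polygon also governs the arbitrarily small resonances at fixed $k$. Let $\mathcal N_k(r)$ count the resonances with $|z|\ge r$. From the vertices listed above, the area of $\Omega$ is
$$\mathcal A_t=\frac{8(t^2+8)}{t^2(t^2-4)}\quad(t\ge4),\qquad\mathcal A_3=\frac{139}{45}.$$

**Theorem 3.** *Let $t$ and $F$ be as in Theorem 1.*

*(a) There are $C,\kappa_0>0$ such that, for all $0<\kappa\le\kappa_0$ and all $\alpha\ge2$,*
$$\frac1\kappa\int_0^\kappa\left|\frac{\mathcal N_k(k^{\alpha/d})}{\alpha^2}-\mathcal A_t\right|dk\le C\left(\frac1\alpha+\frac1{|\log\kappa|^{1/2}}\right).$$

*(b) For all $k$ in the Anosov interval outside a set of Hausdorff dimension zero, $\limsup_{r\to0}\mathcal N_k(r)/\log^2r>0$.*

Part (a) is the Weyl law $\mathcal N_k(r)\approx\mathcal A_td^2(\log r/\log k)^2$, with an error that stays controlled as $r\to0$. For the map of Ref. [2] the constant $\mathcal A_td^2$ equals $4$. Part (b) shows that the order $\log^2r$ in the bound of Refs. [5,7] is attained within this family. The use of subharmonic functions of the parameter follows Christiansen, Bandtlow and Naud [13], and Jézéquel [7]. The new input is the exact dominant term (13).

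We need two consequences of that term. First, $Y$ is the maximum of $\alpha N-dq$ over the monomials of $D$. Between levels, the maximum is attained only at $N=|S^-|$. Since $Y=\alpha$ for small $\alpha$, this gives
$$Y(\alpha)=\sum_j(\alpha-\lambda_j)_+,\qquad Y'(\alpha)=\mathcal A_t\alpha^2+O(\alpha)\quad(\alpha\ge1).$$
Second, the modulus of (12) is at least $(|\xi_b|/(L+n))^{nL}$. There are $O(\alpha)$ such factors, each with $n,L=O(\alpha)$ and $|b|\ge\alpha\beta$. Hence
$$\log|\det M^0_{S^-}|\ge-C\alpha^3\qquad(\alpha\ge1).\tag{16}$$

Choose $k_0<1$ so that the disc $|k|\le k_0$ lies in $U$. Let $\alpha\ge1$ not be a level, and define
$$h_\alpha(k)=\int_0^{2\pi}\log\left|k^{Y/d}D\bigl(e^{i\phi}k^{-\alpha/d}\bigr)\right|\frac{d\phi}{2\pi}.$$
This is single valued and subharmonic for $k\ne0$. By (11) it extends subharmonically to $k=0$, where its value is the left side of (16). By (6) on $|k|=k_0$ and the maximum principle, $h_\alpha\le C\alpha^3$ in the disc. For $k>0$, Jensen's formula gives
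$$h_\alpha(k)=\frac{|\log k|}d\,\bigl[Y_k(\alpha)-Y(\alpha)\bigr],\qquad Y_k(\alpha)=\int_0^\alpha\mathcal N_k(k^{\eta/d})\,d\eta .$$

Any subharmonic function $h\le0$ on the unit disc satisfies $\kappa^{-1}\int_0^\kappa|h|\,dk\le C|h(0)|$ for $\kappa\le1/4$. Indeed, by the Riesz representation $-h$ is a positive superposition of a nonnegative harmonic function and Green functions $G(\cdot,y)$. Harnack's inequality handles the harmonic part and all $|y|\ge2\kappa$. For $|y|<2\kappa$, the average of $G(k,y)\le\log(2/|k-y|)$ is at most $1+\log(4/\kappa)\le CG(0,y)$.

Applying this to $h_\alpha-C\alpha^3$ on the disc of radius $k_0$, we obtain
$$\frac1\kappa\int_0^\kappa|Y_k(\alpha)-Y(\alpha)|\,dk\le\frac{C\alpha^3}{|\log\kappa|}.$$
By continuity the same holds when $\alpha$ is a level. Since $Y_k$ is convex, $\mathcal N_k(k^{\alpha/d})$ lies between its left and right difference quotients at $\alpha$. Taking the step $\alpha|\log\kappa|^{-1/2}$ proves (a).

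For (b), let $\alpha\to\infty$ along a sequence of non-levels. Put $N=|S^-|\sim\mathcal A_t\alpha^2$, and let $D_N(k)$ be the coefficient of $w^N$ in $D$. By (13), $D_N$ vanishes at $k=0$ to the exact order $V=(\alpha N-Y)/d=O(\alpha^3)$. The subharmonic functions $\alpha^{-3}\log|D_N(k)/k^V|$ are uniformly bounded above on $U$, by (6) and the maximum principle. By (16) they are bounded below at $k=0$.

The upper limit of a sequence of subharmonic functions that is uniformly bounded above agrees, outside a polar set, with a subharmonic function that majorizes it [14]. Ours is finite at $0$, so it is finite outside a polar set. Polar sets have Hausdorff dimension zero. For every other $k\ne0$ we therefore have $|D_N(k)|\ge e^{-C(k)N^{3/2}}$ for infinitely many $N$.

On the other hand, $D$ has order zero by (6), so $D=\prod_j(1-wz_j)$. If $\mathcal N_k(r)$ were $o(\log^2r)$, this product would give $\log_+|D(w)|=o(\log^3|w|)$. Cauchy's estimate would then force $N^{-3/2}\log|D_N|\to-\infty$, a contradiction. Exhausting the Anosov interval by compact parts proves (b).

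These results affect the conclusion of Ref. [2] about the quantum form factor. That conclusion rests on the semiclassical approximation $K(n)\approx2n\sum_jz_j^n$ [1], which we do not attempt to prove. A quartet alone contributes only when $4$ divides $n$. For the map of Ref. [2], the cycles of zero excess give instead
$$\sum_jz_j^n=\operatorname{tr}M^n=1+k^n\left[2^{1-n}\cos\frac{\pi n}2+2^{2-3n/2}\,\mathbf 1_{4\mid n}\right]+O(k^{n+1}).$$
A correction of order $k^n$ is thus present at every even time. When $4$ divides $n$, the pair outweighs the quartet by the factor $2^{n/2-1}$. The cancellation proposed in Ref. [2] does hold among the leading resonances under the hypothesis of Theorem 2.

In summary, the spectrum of a weakly kicked cat map is organized by a polygon that depends only on the trace. Its lattice points give the order in $k$ of every resonance, its rows give the coefficients, and its area gives the Weyl constant. The quartet $z^4=\gamma$ is one part of this structure, and it leads when the trace is large enough.

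Three questions remain open. For kicks of degree $d\ge3$, or $d=2$ with odd trace, we have determined only the leading resonances, and only in the range of Theorem 2. The Weyl law is proved on average over small $k$, not for each $k$. The standard map, which is not Anosov, is outside the reach of this method.
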